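\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,hyperref}

\newtheorem{result}{Result}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\EX}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[2]{|#1\rangle\!\langle #2|}

\title{Multi-armed quantum bandits: Optimal regret from pure to mixed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of the multi-armed quantum bandit whose actions are all rank-1 projectors. For $n$ rounds and an unknown $d$-dimensional state with largest eigenvalue at least $1-\eps$, it equals
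\[
\min\big\{n,\ d^2\log(1+n/d^2)+d\sqrt{\eps n}\big\}
\]
up to universal constants, for all $n$, $d$ and $\eps$. For general mixed states and $n\geq d^2$ this is $\Theta(d\sqrt n)$, which closes the gap between $\Omega(\sqrt n)$ and $\widetilde O(d^2\sqrt n)$ left by Lumbreras, Haapasalo and Tomamichel. A single efficient policy attains the bound without knowing $\eps$, and the lower bound holds even if the learner is told the spectrum of the state. We also prove a lower bound for projectors of higher rank, which shows that the factor $d^2$ cannot be avoided for general action sets.
\end{abstract}

\section{Introduction}

In a multi-armed bandit problem a learner pays for information with reward: every round spent testing a doubtful action is a round in which the best action may not be played. The total price is called the regret, and finding its optimal growth is a central task of the theory~\cite{robbins,LS}. For stochastic linear bandits in dimension $D$ the worst-case regret after $n$ rounds is of order $D\sqrt n$. This has long been known up to logarithms~\cite{DHK,RT}, and the last logarithm was removed very recently~\cite{elimination,gopalan}.

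Lumbreras, Haapasalo and Tomamichel~\cite{LHT} introduced a quantum model in which the actions are observables and the reward is the outcome of a measurement on a fresh copy of an unknown state $\rho$. (It differs from models in which a classical bandit is queried coherently, such as~\cite{LLL}.) Its basic continuous instance allows every rank-1 projector, so that the learner must locate a top eigenvector of $\rho$ while paying for each misaligned measurement. In dimension $d$ they proved a lower bound $\Omega(\sqrt n)$ and, by reduction to a linear bandit with $D=d^2$, an upper bound $O(d^2\sqrt n\log n)$. They left the dependence on $d$ open. The results of~\cite{elimination,gopalan} remove the logarithm from this reduction but keep the factor $d^2$.

Later work on this action set has concentrated on pure states, for which the shot noise vanishes near the best action. Lumbreras, Terekhov and Tomamichel~\cite{LTT} obtained regret $O(\log^2 n)$ for qubits and a lower bound $\Omega(d\log(n/d))$. Lumbreras and Tomamichel~\cite{LT} obtained $O(d^3\log^2 n)$ in every dimension. A recent report~\cite{LAIF} settles the dimension dependence for pure states, showing in particular that any estimate built from $t$ such measurements has average infidelity $\Omega(d^2/t)$. Pure states are an endpoint of our results, and we claim no priority for that endpoint.

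A physical source is never exactly pure. A receiver who aligns a mode filter with a slightly noisy photon source loses a fraction $\eps=1-\lambda_{\max}(\rho)$ of the photons even with the best setting, and usually does not know $\eps$ in advance. The pure-state guarantees do not apply to this receiver, while the general guarantees take no advantage of small $\eps$.

In this work we find the optimal regret for every $\eps$, $d$ and $n$, with no logarithmic gap. To our knowledge it was previously unknown both for general mixed states and for nearly pure ones. Section~\ref{sec:model} describes the model and Section~\ref{sec:results} the results. The lower bounds are proved in Sections~\ref{sec:tool} and~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}.

The closest classical work is the bandit principal component analysis of Kot{\l}owski and Neu~\cite{KN}. There the learner picks a real unit vector and observes the exact value of an adversarially chosen quadratic form. They use a log-determinant regularizer on density matrices with one of two sampling schemes. The sparse scheme gives regret $O(d\sqrt{n\log n})$ for matrices of bounded Frobenius norm. The dense scheme gives $O(d^{3/2}\sqrt{L^*\log n}+d^3\log n)$ given a bound $L^*$ on the loss of the best action, which corresponds to $\eps n$ here. They remark that their algorithms can be adjusted to noisy observations, so we regard these two rates as benchmarks as well. Our upper bound improves the first by a factor $\sqrt{\log n}$, and the two terms of the second by factors $\sqrt{d\log n}$ and $d$. Blanchard, Ostrovskii and Saha~\cite{BOS} reach $\widetilde O(\sqrt{dn})$ for density matrices with exact observations. Our lower bound shows that this rate does not survive when the expectation value is replaced by one measurement outcome. With additive noise of fixed variance, Lattimore and Hao~\cite{LH} found the rate $\widetilde\Theta(d\sqrt n)$ for rank-1 matrices, and low-rank matrices are treated in~\cite{huang}.

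Our proofs build on several existing ideas. The regularizer, its one-step analysis and the idea of measuring in the span of two eigenvectors come from~\cite{KN}. Tuning a learning rate by the observed loss goes back to~\cite{ACG}, and bounding part of the regret by the regret itself is the self-bounding technique of~\cite{WL,ZS}. The new ingredients are a sampling scheme whose second moment is only $O(d)$ times the probability of a zero reward, and a regularization schedule that removes the logarithm from the $\sqrt n$ term while adapting to $\eps$. The lower bounds use a van Trees inequality~\cite{GL} with the Haar measure as prior, an approach developed for subspace estimation by Wahl~\cite{wahl}. We combine it with the principle, used in~\cite{RT,LLL}, that actions with small regret carry little information.

\section{Multi-armed quantum bandits}\label{sec:model}

Throughout, $d\geq2$, logarithms are natural and $\log^+x=\max\{0,\log x\}$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_2$ for the Frobenius norm. Let $\cS_d$ be the set of density matrices on $\mathbb{C}^d$, let $\cS_d^+$ be the subset of those with full rank, and let $\cP_{d,r}$ be the set of orthogonal projectors of rank $r$. The eigenvalues of a state $\rho$ are $\lambda_1(\rho)\geq\dots\geq\lambda_d(\rho)$. We call $\eps(\rho):=1-\lambda_1(\rho)$ its \emph{impurity} and set
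\begin{align}
\Gamma_\eps:=\{\rho\in\cS_d:\eps(\rho)\leq\eps\},\qquad \eps\in[0,1].
\end{align}
Thus $\Gamma_0$ is the set of pure states and $\Gamma_1=\cS_d$.

\subsection{Bandits with projective actions}

\begin{definition}
Let $1\leq r\leq d-1$. In the bandit with \emph{action set} $\cP_{d,r}$ and unknown \emph{environment} $\rho\in\cS_d$, the learner selects $A_t\in\cP_{d,r}$ in round $t$ and measures $\{A_t,I-A_t\}$ on a new copy of $\rho$. Given the past and $A_t$, the \emph{reward} $X_t\in\{0,1\}$ equals $1$ with probability $\Tr(\rho A_t)$. A \emph{policy} $\pi$ consists of a random seed $\omega$, independent of the environment, and measurable maps $A_t=\pi_t(\omega,X_1,\dots,X_{t-1})$.
\end{definition}

Since $\cP_{d,r}$ is a compact metric space, every policy given by probability kernels, as in~\cite{LHT}, can be written in this form.

\subsection{Regret}

\begin{definition}
The \emph{sub-optimality gap} of $A$ is $\Delta(A):=\sum_{i=1}^r\lambda_i(\rho)-\Tr(\rho A)$. The \emph{regret} of $\pi$ and the \emph{minimax regret} over $\Gamma\subseteq\cS_d$ are
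\begin{align}
R_n(\cP_{d,r},\rho,\pi):=\sum_{t=1}^n\EX[\Delta(A_t)],\qquad
R_n(\cP_{d,r},\Gamma):=\inf_\pi\sup_{\rho\in\Gamma}R_n(\cP_{d,r},\rho,\pi).
\end{align}
The \emph{orbit-averaged regret} of $\pi$ at a state $\rho_0$ is
\begin{align}
\bar R_n(\cP_{d,r},\rho_0,\pi):=\int R_n(\cP_{d,r},U\rho_0U^\dagger,\pi)\,\mathrm{d}U,
\end{align}
where $\mathrm{d}U$ is the Haar probability measure on the unitary group.
\end{definition}

A lower bound on $\bar R_n$ for all policies applies in particular to a learner who knows the spectrum. It also bounds the minimax regret over any set that contains the orbit of $\rho_0$.

\section{Main results and discussion}\label{sec:results}

Our results for rank-1 projectors are expressed through the rate
\begin{align}\label{eq:rate}
\cR(n,d,\eps):=\min\Big\{n,\ d^2\log\Big(1+\frac{n}{d^2}\Big)+d\sqrt{\eps n}\Big\}.
\end{align}
Table~\ref{tab:summary} compares them with earlier work. We have not optimized numerical constants.

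\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|}
\hline
 & All states, $\Gamma=\cS_d$ & Impurity at most $\eps$, $\Gamma=\Gamma_\eps$\\
\hline
Earlier lower bounds & $\Omega(\sqrt n)$~\cite{LHT}, and those for pure states & those for pure states~\cite{LTT,LAIF}\\
Earlier upper bounds & $O(d^2\sqrt n)$~\cite{LHT,elimination,gopalan} & as for all states if $\eps>0$\\
Benchmarks from~\cite{KN} & $O(d\sqrt{n\log n})$ & $O(d^3\log n+d^{3/2}\sqrt{\eps n\log n})$\\
\hline
Result~\ref{res:minimax} & $\Theta(d\sqrt n)$ & $\Theta\big(d^2\log(1+n/d^2)+d\sqrt{\eps n}\big)$\\
\hline
\end{tabular}
\caption{Minimax regret with all rank-1 projectors as actions, for $n\geq d^2$. The benchmarks were proved for real matrices and exact observations.}
\label{tab:summary}
\end{table}

\subsection{Lower bounds}

Our first bound applies to each spectrum separately. It involves the distance between the largest and the median eigenvalue,
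\begin{align}
\gamma(\rho):=\lambda_1(\rho)-\lambda_{\lfloor d/2\rfloor+1}(\rho)\ \geq\ \max\{2\lambda_1(\rho)-1,\ \lambda_1(\rho)-2/d\}.
\end{align}

\begin{result}\label{res:lower}
For every state $\rho_0\in\cS_d$ and every policy $\pi$,
\begin{align}
\bar R_n(\cP_{d,1},\rho_0,\pi)=\Omega\big(\gamma(\rho_0)\,\cR(n,d,\eps(\rho_0))\big).
\end{align}
\end{result}

The precise statement is Theorem~\ref{thm:lower} in Section~\ref{sec:rank1}. States of rank two already force regret of order $d\sqrt n$. The same method handles projectors of higher rank.

\begin{result}\label{res:rank}
For $1\leq r\leq d/2$,
\begin{align}
R_n(\cP_{d,r},\cS_d)=\Omega\big(\min\{n,\ r(d-r)\sqrt n\}\big).
\end{align}
\end{result}

See Theorem~\ref{thm:rank} in Section~\ref{sec:rankr}. For $r=\lfloor d/2\rfloor$ and $n\geq d^4$ the bound is $\Omega(d^2\sqrt n)$. The upper bound $O(d^2\sqrt n\log n)$ of~\cite{LHT} holds for any set of observables of norm at most one, so its dependence on $d$ is optimal in that generality. The strongest lower bound in~\cite{LHT} was $\Omega(d\sqrt n)$, for Pauli observables.

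\subsection{Upper bounds}

\begin{result}\label{res:upper}
There is a policy $\pi$, depending only on $d$ and $n$, such that for every $\rho\in\cS_d$,
\begin{align}
R_n(\cP_{d,1},\rho,\pi)=O\big(\cR(n,d,\eps(\rho))\big).
\end{align}
\end{result}

This is Theorem~\ref{thm:upper} in Section~\ref{sec:analysis}. It needs no assumption on the rank or the spectral gap of $\rho$. By Result~\ref{res:lower}, the policy is optimal up to a constant on every unitary orbit with $\gamma$ bounded below, for instance on every orbit with $\lambda_1\geq2/3$. Taking the worst case over $\Gamma_\eps$ gives the minimax regret.

\begin{result}\label{res:minimax}
For all $d\geq2$, $n\geq1$ and $\eps\in[0,1]$,
\begin{align}
\tfrac1{48}\,\cR(n,d,\eps)\leq R_n(\cP_{d,1},\Gamma_\eps)\leq7000\,\cR(n,d,\eps).
\end{align}
In particular, $R_n(\cP_{d,1},\cS_d)=\Theta(\min\{n,d\sqrt n\})$.
\end{result}

The two inequalities follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}, and the last statement from $\log(1+x)\leq\sqrt x$. For small $\eps$, comparing the two terms in~\eqref{eq:rate} shows that logarithmic regret persists up to a horizon of order $(d^2/\eps)\log^2(1/\eps)$. Beyond it the square-root term dominates.

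\section{A van Trees inequality on the unitary group}\label{sec:tool}

Let $T_1,\dots,T_{d^2}$ be a basis of the Hermitian matrices with $\Tr(T_aT_b)=\delta_{ab}$. It satisfies $\sum_aT_aMT_a=\Tr(M)I$ for every matrix $M$. For a smooth real function $g$ on the unitary group define
\begin{align}
\partial_ag(U):=\frac{\mathrm{d}}{\mathrm{d}s}g(e^{\ii sT_a}U)\Big|_{s=0},\qquad \nabla g:=(\partial_ag)_{a=1}^{d^2}.
\end{align}
Invariance of the Haar measure gives $\int\partial_ag\,\mathrm{d}U=0$, so we can integrate by parts without boundary terms. For a Hermitian matrix $M_0$ write $M_U:=UM_0U^\dagger$. For Hermitian $A$ we have $\partial_a\Tr(AM_U)=\Tr(T_a\,\ii[M_U,A])$, and therefore
\begin{align}\label{eq:grad}
|\nabla\Tr(AM_U)|^2=\|[A,M_U]\|_2^2=2\Tr(A^2M_U^2)-2\Tr(AM_UAM_U).
\end{align}

Fix $1\leq r,k\leq d-1$ and $P_0\in\cP_{d,k}$. We measure the error of an action $A\in\cP_{d,r}$ by its weight outside the range of $P_U$,
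\begin{align}
h_A(U):=\Tr\big(A(I-P_U)\big),\qquad\text{and we set}\quad m:=r(d-k).
\end{align}

\begin{lemma}\label{lem:geometry}
For every $A\in\cP_{d,r}$,
\begin{align}
\sum_a\partial_a^2h_A=2(m-d\,h_A),\qquad |\nabla h_A|^2=\|[A,P_U]\|_2^2\leq2h_A\Big(1-\frac{h_A}{r}\Big).
\end{align}
\end{lemma}

\begin{proof}
We have $\partial_a^2h_A=\Tr(A[T_a,[T_a,P_U]])$ and $\sum_a[T_a,[T_a,P_U]]=2dP_U-2kI$. Hence $\sum_a\partial_a^2h_A=2d(r-h_A)-2kr$, which is the first claim. Let $c_1,\dots,c_r\in[0,1]$ be the eigenvalues of $AP_UA$ on the range of $A$. Their mean is $1-h_A/r$. By~\eqref{eq:grad}, $|\nabla h_A|^2=2\sum_ic_i(1-c_i)$, and the second claim follows from the concavity of $c(1-c)$.
\end{proof}

The next lemma is the form of the van Trees inequality that we need. It allows fully adaptive measurements.

\begin{lemma}\label{lem:vantrees}
Let $\rho_0\in\cS_d^+$, draw $U$ from the Haar measure, and run any policy with action set $\cP_{d,r}$ in the environment $\rho_U$. Let $p_s:=\Tr(\rho_UA_s)$. Then for every $t\geq1$,
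\begin{align}
\EX[h_{A_t}(U)]\geq\frac{m^2}{2dm+J_t},\qquad\text{where}\quad
J_t:=\sum_{s<t}\EX\left[\frac{\|[A_s,\rho_U]\|_2^2}{2p_s(1-p_s)}\right].
\end{align}
\end{lemma}

\begin{proof}
Fix the seed $\omega$ and a string $x\in\{0,1\}^{t-1}$ of rewards. They determine $A_1,\dots,A_t$, and the probability of $x$ given $\omega$ and $U$ is
\begin{align}
q_x(U)=\prod_{s<t}p_s^{x_s}(1-p_s)^{1-x_s}.
\end{align}
Since $p_s$ and $1-p_s$ are at least $\lambda_d(\rho_0)>0$, the function $q_x$ is smooth and positive, and
\begin{align}
\nabla\log q_x=\sum_{s<t}\frac{x_s-p_s}{p_s(1-p_s)}\nabla p_s .
\end{align}
Evaluate this at the observed rewards $X$. Given $\omega$ and $U$, the summands are martingale differences, so they are orthogonal. Together with~\eqref{eq:grad} this gives $\EX|\nabla\log q_X|^2=2J_t$.

Write $\bar h:=\EX[h_{A_t}(U)]$. By Lemma~\ref{lem:geometry}, integration by parts and the Cauchy--Schwarz inequality,
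\begin{align}
2(m-d\bar h)&=\EX_\omega\sum_x\int q_x\sum_a\partial_a^2h_{A_t(\omega,x)}\,\mathrm{d}U\\
&=-\EX\big[\nabla\log q_X\cdot\nabla h_{A_t}\big]\leq\sqrt{2J_t}\,\sqrt{2\bar h}.
\end{align}
If $\bar h\geq m/d$, the claim holds. Otherwise we square and obtain $m^2-2dm\bar h\leq(m-d\bar h)^2\leq J_t\bar h$, which is again the claim.
\end{proof}

\section{Regret lower bounds}\label{sec:lower}

In both proofs we bound the information $J_t$ by the regret. Lemma~\ref{lem:vantrees} then becomes an inequality with the regret on both sides.

\subsection{Rank-1 projectors and arbitrary spectra}\label{sec:rank1}

\begin{theorem}\label{thm:lower}
For all $n\geq1$, all $\rho_0\in\cS_d$ and every policy $\pi$,
\begin{align}\label{eq:lower}
\bar R_n(\cP_{d,1},\rho_0,\pi)\geq\frac{\gamma(\rho_0)}{12}\,\cR(n,d,\eps(\rho_0)).
\end{align}
Consequently $R_n(\cP_{d,1},\Gamma_\eps)\geq\cR(n,d,\eps)/48$ for every $\eps\in[0,1]$.
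\end{theorem}

\begin{proof}
For fixed $\omega$ and $U$, the regret is a finite sum over reward strings of continuous functions of $\rho_0$, and it is at most $n$. By dominated convergence the left side of~\eqref{eq:lower} is continuous in $\rho_0$. So is the right side, and we may therefore assume that $\rho_0$ has full rank. Denote the left side by $\bar R$, and write $\gamma=\gamma(\rho_0)$ and $\eps_0=\eps(\rho_0)>0$.

Let $A=\op{\phi}{\phi}$ and $p=\bra{\phi}\rho_U\ket{\phi}$. From~\eqref{eq:grad} and $\rho_U^2\leq\lambda_1\rho_U$ we get
\begin{align}
\|[A,\rho_U]\|_2^2=2\big(\bra{\phi}\rho_U^2\ket{\phi}-p^2\big)\leq2p(\lambda_1-p)=2p\,\Delta(A).
\end{align}
Since $1-p=\eps_0+\Delta(A)$, it follows for $t\leq n$ that
\begin{align}\label{eq:info}
J_t\leq\sum_{s<t}\EX\left[\frac{\Delta(A_s)}{\eps_0+\Delta(A_s)}\right]\leq\min\Big\{t-1,\ \frac{\bar R}{\eps_0}\Big\}.
\end{align}

Take $k=\lfloor d/2\rfloor$ and let $P_0$ project onto $k$ orthonormal eigenvectors of $\rho_0$ with the largest eigenvalues. Then $\lambda_1I-\rho_U\geq\gamma(I-P_U)$, so $\Delta(A)\geq\gamma h_A(U)$. Here $m=d-k\geq d/2$, and Lemma~\ref{lem:vantrees} yields
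\begin{align}\label{eq:selflower}
\bar R\geq\gamma\sum_{t=1}^n\frac{1}{2d/m+J_t/m^2}\geq\frac{\gamma}{4}\sum_{t=1}^n\frac{d^2}{d^2+J_t}.
\end{align}
Using $J_t\leq t-1$ and comparing the sum with an integral gives
\begin{align}\label{eq:low1}
\bar R\geq\frac{\gamma}{4}\,d^2\log\Big(1+\frac n{d^2}\Big).
\end{align}
Now use $J_t\leq\bar R/\eps_0$ in~\eqref{eq:selflower}. If $\bar R/\eps_0\leq d^2$ we get $\bar R\geq\gamma n/8$, and otherwise $\bar R^2\geq\gamma d^2\eps_0n/8$. As $\gamma\leq1$, in both cases
\begin{align}\label{eq:low2}
\bar R\geq\frac{\gamma}{8}\min\{n,d\sqrt{\eps_0n}\}.
\end{align}
Since $\cR(n,d,\eps_0)\leq d^2\log(1+n/d^2)+\min\{n,d\sqrt{\eps_0n}\}$, Equations~\eqref{eq:low1} and~\eqref{eq:low2} give $\gamma\,\cR(n,d,\eps_0)\leq12\bar R$.

For the last statement take $\rho_0$ with spectrum $(1-\eps/4,\eps/4,0,\dots,0)$. Its orbit lies in $\Gamma_\eps$, it has $\gamma(\rho_0)\geq1/2$, and $\cR(n,d,\eps/4)\geq\cR(n,d,\eps)/2$.
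\end{proof}

\subsection{Projectors of higher rank}\label{sec:rankr}

\begin{theorem}\label{thm:rank}
For all $n\geq1$ and $1\leq r\leq d/2$,
\begin{align}
R_n(\cP_{d,r},\cS_d)\geq\min\Big\{\frac n{16},\ \frac{r(d-r)}{4}\sqrt n\Big\}.
\end{align}
\end{theorem}

\begin{proof}
Take $k=r$, so that $m=r(d-r)\geq rd/2$, and let $\rho_0=P_0/(2r)+I/(2d)$. In the environment $\rho_U$, an action $A$ has gap and mean reward
\begin{align}
\Delta(A)=\frac{h_A}{2r},\qquad p=\frac12\Big(1-\frac{h_A}{r}\Big)+\frac{r}{2d}\leq\frac34 .
\end{align}
In particular $1-h_A/r\leq2p$, and Lemma~\ref{lem:geometry} gives
\begin{align}
\|[A,\rho_U]\|_2^2=\frac{\|[A,P_U]\|_2^2}{4r^2}\leq\frac{p\,h_A}{r^2}=\frac{2p\,\Delta(A)}{r}.
\end{align}
Let $\bar R$ be the orbit-averaged regret of any policy. Since $1-p\geq1/4$, we have $J_t\leq4\bar R/r$ for $t\leq n$. By Lemma~\ref{lem:vantrees},
\begin{align}
\bar R\geq\frac{n}{2r}\cdot\frac{m^2}{2dm+4\bar R/r}\geq\frac{nm^2}{8(m^2+\bar R)}.
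\end{align}
If $\bar R\leq m^2$ this gives $\bar R\geq n/16$. Otherwise it gives $\bar R^2\geq nm^2/16$.
\end{proof}

\section{Algorithm and regret upper bound}\label{sec:upper}

From now on the action set is $\cP_{d,1}$, the environment $\rho$ is fixed and $\eps=\eps(\rho)$. We extend the gap to all states $W$ by $\Delta(W):=\lambda_1(\rho)-\Tr(\rho W)\in[0,1]$. The algorithm maintains a state $W_t\in\cS_d^+$ and measures a random projector with mean $W_t$. We first describe one such measurement, then the update of $W_t$, and finally the regret analysis.

\subsection{Sampling scheme and estimator}\label{sec:sampling}

Let $W=\sum_iw_i\op{u_i}{u_i}$ be a spectral decomposition of $W\in\cS_d^+$, chosen by a fixed rule, with $w_1\geq\dots\geq w_d>0$. Define
\begin{align}
a_i:=\frac12\Big(w_i+\frac1d\Big),\qquad q_{ii}:=w_ia_i,\qquad q_{ij}:=w_ia_j+w_ja_i\quad(i<j).
\end{align}
Since $w$ and $a$ are probability vectors, $(q_{ij})_{i\leq j}$ is a probability distribution. The procedure $\textsf{Measure}(W)$ has three steps.
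\begin{enumerate}
\item Draw a pair $i\leq j$ with probability $q_{ij}$, and an independent uniform phase $z\in\{\pm1,\pm\ii\}$.
\item Play $\op{\phi}{\phi}$ and observe the reward $X$, where
\begin{align}
\ket{\phi}:=\begin{cases}\ket{u_i}&\text{if }i=j,\\[1mm]
\big(\sqrt{w_ia_j}\,\ket{u_i}+z\sqrt{w_ja_i}\,\ket{u_j}\big)/\sqrt{q_{ij}}&\text{if }i<j.\end{cases}
\end{align}
\item Set $Y:=X-1$ if $i=1$, and $Y:=X$ otherwise. Return $X$ and the Hermitian matrix $B:=N-Q$, where $Q:=\sum_{l\geq2}w_l\op{u_l}{u_l}$ and
\begin{align}
N:=\begin{cases}Y\op{u_i}{u_i}/a_i&\text{if }i=j,\\[1mm]
Y\big(\bar z\op{u_i}{u_j}+z\op{u_j}{u_i}\big)/\sqrt{a_ia_j}&\text{if }i<j.\end{cases}
\end{align}
\end{enumerate}

The choice $a=w$ would give a complex version of the sparse sampling of~\cite{KN}, which needs forced uniform exploration to keep its estimator bounded. Smoothing $a$ and compensating in the amplitudes keeps $B$ bounded without changing the mean action. The shift from $X$ to $Y$ makes $N$ vanish in most rounds once the reward is nearly certain.

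\begin{lemma}\label{lem:sampling}
For every $W\in\cS_d^+$ and $\rho\in\cS_d$, the procedure $\textup{\textsf{Measure}}(W)$ satisfies
\begin{enumerate}
\item[(a)] $\EX[\op{\phi}{\phi}]=W$;
\item[(b)] $\EX[W^{-1/2}BW^{-1/2}]=\rho-I$;
\item[(c)] $\|B\|\leq3d$;
\item[(d)] $\EX[\Tr B^2]\leq20d\,(1-\Tr(\rho W))=20d\,(\eps+\Delta(W))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The off-diagonal terms vanish because $\EX z=0$. The coefficient of $\op{u_i}{u_i}$ is $\sum_jw_ia_j=w_i$.

(b) Write $\rho_{ij}=\bra{u_i}\rho\ket{u_j}$. For $i<j$, Born's rule gives
\begin{align}\label{eq:born}
q_{ij}\EX[X\mid i,j,z]=w_ia_j\rho_{ii}+w_ja_i\rho_{jj}+\sqrt{w_iw_ja_ia_j}\,(z\rho_{ij}+\bar z\rho_{ji}).
\end{align}
Since $\EX\bar z=\EX\bar z^2=0$, the $(i,j)$ entry of $\EX N$ is $\sqrt{w_iw_j}\rho_{ij}$, whether $Y=X$ or $Y=X-1$. The diagonal entries of $\EX N$ are $w_1(\rho_{11}-1)$ and $w_i\rho_{ii}$ for $i\geq2$. Subtracting $Q$ gives $\EX B=W^{1/2}(\rho-I)W^{1/2}$.

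(c) From $a_i\geq1/(2d)$ we get $\|N\|\leq2d$, and $\|Q\|\leq1$.

(d) Put $\ell:=1-\Tr(\rho W)$ and $\kappa:=1-\rho_{11}=\sum_{i\geq2}\rho_{ii}$. We have $\Tr(\rho W)\leq w_1$. Also $\ell=\sum_i\rho_{ii}(1-w_i)$, and $w_i\leq1/2$ for $i\geq2$. Therefore
\begin{align}\label{eq:ell}
1-w_1\leq\ell,\qquad\kappa\leq2\ell .
\end{align}
The quantity $\Tr N^2$ equals $Y^2/a_i^2$ if $i=j$ and $2Y^2/(a_ia_j)$ if $i<j$. Here $Y^2=1-X$ if $i=1$, and $Y^2=X$ otherwise. Using~\eqref{eq:born} and $w_i/a_i\leq\min\{2,2dw_i\}$, the four types of pairs contribute to $\EX[\Tr N^2]$ as follows:
\begin{align}
1=i=j:&\quad\frac{w_1}{a_1}\kappa\leq2\kappa,\\
1=i<j:&\quad2\sum_{j\geq2}\Big(\frac{w_1}{a_1}\kappa+\frac{w_j}{a_j}(1-\rho_{jj})\Big)\leq4(d-1)\kappa+4d(1-w_1),\\
2\leq i=j:&\quad\sum_{i\geq2}\frac{w_i}{a_i}\rho_{ii}\leq2\kappa,\\
2\leq i<j:&\quad2\sum_{2\leq i<j}\Big(\frac{w_i}{a_i}\rho_{ii}+\frac{w_j}{a_j}\rho_{jj}\Big)\leq4(d-2)\kappa .
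\end{align}
By~\eqref{eq:ell} their sum is at most $(8d-8)\kappa+4d(1-w_1)\leq(20d-16)\ell$. Finally, $\Tr(Q\EX N)=\sum_{i\geq2}w_i^2\rho_{ii}\geq0$ and $\Tr Q^2\leq1-w_1\leq\ell$. Hence $\EX[\Tr B^2]\leq\EX[\Tr N^2]+\Tr Q^2\leq20d\ell$.
\end{proof}

\subsection{Log-determinant algorithm with adaptive regularization}

Define $\Psi(W):=-\log\det(d\,W)$ on $\cS_d^+$. The inequality of arithmetic and geometric means gives $\Psi\geq0$, with equality at $I/d$. In round $t$, Algorithm~\ref{alg:main} chooses the state that maximizes the estimated cumulative reward minus $\beta_t\Psi$. The weight $\beta_t$ grows at a speed set by the number of zero rewards seen so far.

\begin{algorithm}[H]
\caption{Adaptive log-determinant policy for dimension $d$ and horizon $n$}\label{alg:main}
\begin{algorithmic}[1]
\State Set $G_0=0$ and $\beta_0=80d$.
\For{$t=1,\dots,n$}
\State Set $L_t=1+\sum_{s<t}(1-X_s)$, \ $b_t=n^{-1/4}t^{-3/4}\sqrt{L_t}$ \ and \ $\beta_t=\beta_{t-1}+b_t$;
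\State Set $W_t=\beta_t(\mu_tI-G_{t-1})^{-1}$, with $\mu_t>\lambda_{\max}(G_{t-1})$ such that $\Tr W_t=1$;
\State Obtain $(X_t,B_t)$ from $\textsf{Measure}(W_t)$;
\State Set $H_t=W_t^{-1/2}B_tW_t^{-1/2}$ and $G_t=G_{t-1}+H_t$;
\EndFor
\end{algorithmic}
\end{algorithm}

The number $\mu_t$ exists and is unique, since the trace decreases continuously from $\infty$ to $0$ as $\mu_t$ runs over the allowed interval. The work per round is dominated by one $d\times d$ eigendecomposition and this scalar equation. The algorithm has finitely many possible trajectories, so all expectations below are finite sums. Note that $L_t$, $b_t$, $\beta_t$ and $W_t$ are determined before round $t$.

The next lemma is the usual follow-the-regularized-leader estimate (see~\cite[Chapter 28]{LS} and~\cite{KN}). We keep its negative term, which will be essential.

\begin{lemma}\label{lem:ftrl}
On every trajectory and for every $V\in\cS_d^+$,
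\begin{align}
\sum_{t=1}^n\Tr\big(H_t(V-W_t)\big)\leq\beta_n\Psi(V)-\sum_{t=1}^nb_t\Psi(W_t)+\sum_{t=1}^n\frac{\Tr B_t^2}{\beta_t}.
\end{align}
\end{lemma}

\begin{proof}
Let $F_t(V):=\Tr(G_tV)-\beta_t\Psi(V)$ and $\Phi_t:=\sup_{V\in\cS_d^+}F_t(V)$, so that $\Phi_0=0$. Fix $t\geq1$ and $V$, and put $Z:=W_t^{-1/2}VW_t^{-1/2}$ and $C:=I-B_t/\beta_t$. Lemma~\ref{lem:sampling}(c) gives $\|B_t\|/\beta_t\leq1/2$, so $C>0$. Since $G_t=\mu_tI-\beta_tW_t^{-1}+H_t$ and $\Tr V=\Tr W_t$,
\begin{align}
F_t(V)-F_t(W_t)&=-\Tr B_t-\beta_t\big(\Tr(CZ)-d-\log\det Z\big)\\
&\leq-\Tr B_t-\beta_t\log\det C\ \leq\ \frac{\Tr B_t^2}{\beta_t}.
\end{align}
The first inequality is $\log\det M\leq\Tr M-d$ for $M=C^{1/2}ZC^{1/2}$. The second is $-x-\log(1-x)\leq x^2$ for $|x|\leq1/2$, applied to the eigenvalues of $B_t/\beta_t$. Moreover $F_t(W_t)=F_{t-1}(W_t)+\Tr(H_tW_t)-b_t\Psi(W_t)$. Taking the supremum over $V$ we obtain
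\begin{align}
\Phi_t\leq\Phi_{t-1}+\Tr(H_tW_t)-b_t\Psi(W_t)+\frac{\Tr B_t^2}{\beta_t}.
\end{align}
Summing over $t$ and using $F_n(V)\leq\Phi_n$ proves the lemma.
\end{proof}

\subsection{Regret analysis}\label{sec:analysis}

A good comparator $V$ is close to a pure state and has $\Psi(V)$ of order $d\log n$. This is the source of the factor $\sqrt{\log n}$ in~\cite{KN}. For a fixed environment, however, $W_t$ can have a small gap only if $\Psi(W_t)$ is almost as large as a good comparator requires. The negative term in Lemma~\ref{lem:ftrl} then cancels the logarithm. To make this precise, define
\begin{align}
f(\tau):=\inf_{V\in\cS_d^+}\{\tau\Delta(V)+\Psi(V)\},\qquad\tau>0 .
\end{align}

\begin{lemma}\label{lem:f}
For all $\tau,\tau'>0$ we have $f(\tau)\leq f(\tau')+d\log^+(\tau/\tau')$ and $f(\tau)\leq2d\log(1+\tau/d)$.
\end{lemma}

\begin{proof}
Let $\ket{\psi}$ be a top eigenvector of $\rho$. For $V\in\cS_d^+$ and $\alpha\in(0,1]$ set $V_\alpha:=\alpha V+(1-\alpha)\op{\psi}{\psi}$. Then $\Delta(V_\alpha)=\alpha\Delta(V)$, and $V_\alpha\geq\alpha V$ implies $\Psi(V_\alpha)\leq\Psi(V)+d\log(1/\alpha)$. Hence
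\begin{align}
f(\tau)\leq\tau\alpha\Delta(V)+\Psi(V)+d\log(1/\alpha).
\end{align}
For the first claim take $\alpha=\min\{1,\tau'/\tau\}$ and the infimum over $V$. For the second take $V=I/d$ and $\alpha=1/(1+x)$ with $x=\tau/d$, and use $\tau\alpha=dx/(1+x)\leq d\log(1+x)$.
\end{proof}

Let $R$ denote the regret of Algorithm~\ref{alg:main}. We will use the deterministic quantities
\begin{align}\label{eq:constants}
\bar\beta:=\EX[\beta_n],\qquad\tau:=n/\bar\beta,\qquad S:=\sqrt{\EX[L_n]}.
\end{align}

\begin{lemma}\label{lem:selfbound}
With $\tau$ as in~\eqref{eq:constants},
\begin{align}
\frac R4\leq\beta_0f(\tau)+d\sum_{t=1}^n\EX\big[b_t\log^+(2\tau b_t)\big]+20d\,\eps\sum_{t=1}^n\EX\Big[\frac1{\beta_t}\Big].
\end{align}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:sampling} conditionally on the past. By part (a), $R=\sum_t\EX[\Delta(W_t)]$. By part (b), for deterministic $V$ the conditional mean of $\Tr(H_t(V-W_t))$ is $\Delta(W_t)-\Delta(V)$. By part (d) and $\beta_t\geq80d$, the conditional mean of $\Tr B_t^2/\beta_t$ is at most $20d\eps/\beta_t+\Delta(W_t)/4$. Taking expectations in Lemma~\ref{lem:ftrl} therefore gives
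\begin{align}
\frac{3R}{4}\leq n\Delta(V)+\bar\beta\,\Psi(V)-\sum_t\EX[b_t\Psi(W_t)]+20d\eps\sum_t\EX[1/\beta_t].
\end{align}
The infimum over $V$ of the first two terms is $\bar\beta f(\tau)$, and $\bar\beta=\beta_0+\sum_t\EX[b_t]$. Thus
\begin{align}\label{eq:mid}
\frac{3R}{4}\leq\beta_0f(\tau)+\sum_t\EX\big[b_t\big(f(\tau)-\Psi(W_t)\big)\big]+20d\eps\sum_t\EX[1/\beta_t].
\end{align}
On each trajectory put $\tau_t:=1/(2b_t)$. The definition of $f$ gives $\Psi(W_t)\geq f(\tau_t)-\tau_t\Delta(W_t)$, so by Lemma~\ref{lem:f},
\begin{align}
b_t\big(f(\tau)-\Psi(W_t)\big)\leq d\,b_t\log^+(2\tau b_t)+\tfrac12\Delta(W_t).
\end{align}
Insert this in~\eqref{eq:mid} and subtract $R/2$ from both sides.
\end{proof}

It remains to bound the two sums, and this is where the form of $b_t$ enters.

\begin{lemma}\label{lem:schedule}
With $\tau$ and $S$ as in~\eqref{eq:constants},
\begin{align}
\sum_{t=1}^n\EX\big[b_t\log^+(2\tau b_t)\big]\leq15S,\qquad
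\eps\sum_{t=1}^n\EX\Big[\frac1{\beta_t}\Big]\leq8\sqrt{2\eps n}.
\end{align}
\end{lemma}

\begin{proof}
Let $c_t:=n^{-1/4}t^{-3/4}=n^{-1}(t/n)^{-3/4}$, so that $b_t\leq c_t\sqrt{L_n}$. Comparison with integrals of decreasing functions gives
\begin{align}\label{eq:sums}
\sum_{t=1}^nc_t\leq\int_0^1u^{-3/4}\,\mathrm{d}u=4,\qquad
\sum_{t=1}^nc_t\log\frac nt\leq\int_0^1u^{-3/4}\log\frac1u\,\mathrm{d}u=16 .
\end{align}
We have $2\tau b_t\leq(2S/\bar\beta)\,(\sqrt{L_n}/S)\,(n/t)^{3/4}$. Since $\log^+(xy)\leq\log^+x+\log^+y$ and $\log^+x\leq x/e$,
\begin{align}
\log^+(2\tau b_t)\leq\frac{2S}{e\bar\beta}+\frac{\sqrt{L_n}}{eS}+\frac34\log\frac nt .
\end{align}
Multiply by $b_t$, sum over $t$ and take expectations. The first term contributes at most $2S/e$, because $\sum_t\EX[b_t]\leq\bar\beta$. By~\eqref{eq:sums}, the second contributes at most $4\EX[L_n]/(eS)=4S/e$, and the third at most $12\EX[\sqrt{L_n}]\leq12S$. The total is less than $15S$.

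For the second claim we may assume $\eps>0$. Generate the rewards from independent uniform variables $\xi_s\in[0,1]$, with $X_s=0$ exactly when $\xi_s\leq1-\Tr(\rho A_s)$. As $1-\Tr(\rho A_s)\geq\eps$, for each $v\leq n$ we have $L_v\geq1+K$, where $K=|\{s<v:\xi_s\leq\eps\}|$ is binomial with parameters $v-1$ and $\eps$. Therefore
\begin{align}
\EX\Big[\frac1{L_v}\Big]\leq\EX\Big[\frac1{1+K}\Big]=\frac{1-(1-\eps)^v}{v\eps}\leq\frac1{v\eps}.
\end{align}
Take $v=\lceil t/2\rceil$. There are at least $t/2$ indices $s$ with $v\leq s\leq t$, and each has $b_s\geq c_t\sqrt{L_v}$. Hence $\beta_t\geq\frac12(t/n)^{1/4}\sqrt{L_v}$, and Jensen's inequality gives
\begin{align}
\eps\EX\Big[\frac1{\beta_t}\Big]\leq2\eps\Big(\frac nt\Big)^{1/4}\sqrt{\frac2{t\eps}}=2\sqrt{2\eps n}\;c_t .
\end{align}
Summing with~\eqref{eq:sums} completes the proof.
\end{proof}

\begin{theorem}\label{thm:upper}
Let $d\geq2$ and $n\geq1$, and let $\pi$ be the policy of Algorithm~\ref{alg:main}. For every $\rho\in\cS_d$,
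\begin{align}
R_n(\cP_{d,1},\rho,\pi)\leq7000\,\cR(n,d,\eps(\rho)).
\end{align}
\end{theorem}

\begin{proof}
Write $\Lambda:=d^2\log(1+n/d^2)$. Since $R\leq n$, it suffices to show $R\leq7000(\Lambda+d\sqrt{\eps n})$. If $n\leq d^2$, concavity of the logarithm gives $n\leq\Lambda/\log2$ and we are done. So assume $n>d^2$, in which case $d^2\leq\Lambda/\log2$.

From $\tau\leq n/\beta_0\leq n/d$ and Lemma~\ref{lem:f} we get $\beta_0f(\tau)\leq160\Lambda$. Since $\EX[1-X_t]=\eps+\EX[\Delta(W_t)]$, we have $S^2\leq1+\eps n+R$. Lemmas~\ref{lem:selfbound} and~\ref{lem:schedule} now give
\begin{align}
R\leq640\Lambda+60d\big(1+\sqrt{\eps n}+\sqrt R\big)+640\sqrt2\,d\sqrt{\eps n}.
\end{align}
Using $60d\sqrt R\leq R/2+1800d^2$ and $60d\leq30d^2$, we conclude that
\begin{align}
R\leq1280\Lambda+3660d^2+1932\,d\sqrt{\eps n}\leq7000\big(\Lambda+d\sqrt{\eps n}\big).
\end{align}
\end{proof}

\section{Conclusions}

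We have determined, up to universal constants, the minimax regret of the multi-armed quantum bandit with rank-1 projectors for every dimension, horizon and bound on the impurity. It consists of a term $d^2\log(1+n/d^2)$, which is present even for pure states, and a term $d\sqrt{\eps n}$, which is caused by the shot noise that remains at the best action. One policy attains both terms without knowing the impurity. For general states the rank-1 structure saves a full factor of $d$ over the reduction to linear bandits, whereas for projectors of rank $\lfloor d/2\rfloor$ no saving in $d$ is possible.

Several questions remain. Our policy uses the horizon $n$ and its guarantee is in expectation, so horizon-free and high-probability versions with the same rate would be of interest. On an individual unitary orbit our bounds differ by a factor of order $1/\gamma$, which is large when all eigenvalues are small. Finally, we do not know whether the lower bound $r(d-r)\sqrt n$ is tight for ranks $r\geq2$ that are much smaller than $d$.

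\end{document}
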